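\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[HFG Hopf algebras via vector fields]
{Holomorphically finitely generated Hopf algebras via vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Holomorphically finitely generated algebra, Topological Hopf
algebra, Stein group, Cartier's theorem, Holomorphic vector field}
\subjclass[2020]{Primary 22E10, 46H35, Secondary 32A38, 32M25}

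\begin{document}

\begin{abstract}
Aristov proved that Stein groups are anti-equivalent to commutative
holomorphically finitely generated (HFG) Hopf algebras. We give a short proof
that takes place in $\CC^n$. The comultiplication supplies vector fields, and
their flows show in one step that the spectrum is a manifold and that its
equations have full rank. Non-reduced complex spaces, Forster's duality and
the theory of local rings are not needed. We also give a short proof of
Aristov's companion theorem: the Arens--Michael envelope of the algebra of
analytic functionals on a complex Lie group is HFG exactly when the group is
compactly generated.
\end{abstract}

\maketitle

\section*{Introduction}

Holomorphically finitely generated (HFG) algebras, introduced by Pirkovskii
\cite{Pi15}, are the complex-analytic counterpart of finitely generated
algebras. Hopf algebras of this kind were first studied by Aristov
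\cite{Ar24}. His main structure result is an analytic version of Cartier's
theorem: the commutative HFG Hopf algebras are exactly the algebras of
holomorphic functions on Stein groups, and this correspondence is an
anti-equivalence of categories.

This paper has two aims:

-~To give a simpler proof of that result, \cite[Theorem~2.2]{Ar24}; see
Section~\ref{s:comm}.

-~To do the same for the main cocommutative result,
\cite[Theorem~3.1]{Ar24}; see Section~\ref{s:cocomm}.

Both theorems are proved in full. The two proofs are independent of each other
and use no result of \cite{Ar24}.

\subsection*{The commutative case}
The proof in \cite{Ar24} first uses theorems of Forster \cite{Fo67} and
Pirkovskii \cite{Pi15} to turn the Hopf algebra into a group object $X$ among
Stein spaces, which may a priori be singular and non-reduced. The stalk of $X$
at the identity is then made into a topological Hopf algebra. The
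Milnor--Moore theorem, applied to the associated graded algebra, and Krull's
intersection theorem show that $X$ is reduced. Smoothness follows because a
reduced space has smooth points. We know of no other proof in the literature.
Its local part can be shortened by adapting Oort's \cite{Oo66} or Mumford's
\cite[Lecture~25]{Mu66} proof of Cartier's theorem, but one still has to
construct $X$ and study its Noetherian local rings.

Here we write the algebra as $\cO(\CC^n)/I$ and look only at the zero set $Z$
of $I$. Near a point of $Z$, a maximal family of elements of $I$ with
independent differentials defines a manifold $M\supset Z$. The
comultiplication gives $\dim M$ independent vector fields whose flows preserve
$Z$. By the inverse function theorem, $Z=M$ near that point. Since the
equations of $M$ were taken from $I$, there is no separate question of
nilpotents. The remaining input consists of three textbook theorems on Stein
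manifolds, stated in Appendix~\ref{ap:stein}. The earlier proof depends on
these too, through \cite{Fo67,Pi15}, and needs them for singular spaces.

\subsection*{The cocommutative case}
In \cite{Ar24} the envelope $\widehat{\cA}(G)$ of the algebra of analytic
functionals is shown to be HFG first for simply connected, then for connected
and then for compactly generated $G$, by means of topological free products
and Pt\'ak's open mapping theorem. We treat all cases at once. The group lies
in an evident HFG subalgebra, and the universal property of
$\widehat{\cA}(G)$ provides a continuous inverse to the inclusion of that
subalgebra.

\subsection*{Sources of the ideas}
Proving Cartier's theorem by invariant derivations is classical
\cite[Lecture~25]{Mu66}, and Lemma~\ref{l:lift} is the usual construction of
such derivations. The principle that an analytic space with enough vector
fields is smooth goes back to Rossi \cite{Ro63}; see also
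\cite[Chapter~2]{Fi76}. Vargas Le-Bert \cite{Va12} used derivations to
represent semisimple algebras by functions on Stein manifolds. The last step
in the proof of Proposition~\ref{p:smooth} is the standard argument for
Cartan's theorem on closed ideals \cite{Ca50}. Our contribution is to apply
these ideas directly to the ideal $I$, in a way that requires the flows to
preserve only the \emph{set} $Z$.

In Section~\ref{s:cocomm}, Lemma~\ref{l:univ} is a form of Litvinov's
correspondence between representations of $G$ and of its algebra of analytic
functionals \cite{Li70}. The link between weights and seminorms on this
algebra is due to Akbarov \cite{Ak08}, and the diagonal argument is that of
\cite[Proposition~3.8]{Ar24} with a simpler weight.

\section{Definitions}\label{s:defs}

Algebras are over $\CC$, and algebras and their homomorphisms are unital.
Manifolds, including Lie groups, are Hausdorff and countable at infinity but
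may be disconnected.

An \emph{Arens--Michael algebra} is a complete locally convex algebra whose
topology comes from submultiplicative seminorms. The \emph{Arens--Michael
envelope} $\iota\colon A\to\widehat A$ of a topological algebra $A$ is the
universal continuous homomorphism from $A$ to such an algebra. The envelope of
$\CC[z_1,\dots,z_n]$ is $\cO(\CC^n)$. The envelope of the free algebra on
$\zeta_1,\dots,\zeta_n$ is the Fr\'echet algebra $\cF_n$ of series
$\sum_w c_w w$, taken over words in these letters, such that
$\sum_w|c_w|r^{|w|}<\infty$ for all $r>0$.

A Fr\'echet algebra is \emph{HFG} if it is topologically isomorphic to a
quotient of some $\cF_n$ by a closed two-sided ideal. The homomorphism
$\cF_n\to\cO(\CC^n)$, $\zeta_j\mapsto z_j$, is onto, and each continuous
homomorphism from $\cF_n$ to a commutative Arens--Michael algebra factors
through it. So, by the open mapping theorem, the commutative HFG algebras are
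the quotients $\cO(\CC^n)/I$ by closed ideals; cf.\
\cite[Proposition~3.20]{Pi15}. Polynomials are dense in $\cO(\CC^n)$, so the
continuous characters of such a quotient are the evaluations at points of
$$
Z(I):=\{x\in\CC^n: f(x)=0\text{ for all }f\in I\}.
$$
We identify these points with the corresponding characters. A \emph{point
derivation} at a character $x$ is a linear functional $\xi$ with
$\xi(ab)=\xi(a)x(b)+x(a)\xi(b)$.

A \emph{Hopf $\ptn$-algebra} is a complete locally convex space with
continuous operations that satisfy the Hopf algebra axioms for the completed
projective tensor product $\ptn$. We write $\Delta$, $\varepsilon$ and $S$ for
the comultiplication, counit and antipode. As for ordinary Hopf algebras, $S$
is an algebra antihomomorphism and commutes with bialgebra homomorphisms.
Morphisms are always continuous. An \emph{HFG Hopf algebra} is a Hopf
$\ptn$-algebra whose underlying algebra is HFG.

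\section{Commutative HFG Hopf algebras}\label{s:comm}

For complex manifolds $M$ and $N$ one has
$\cO(M)\ptn\cO(N)\cong\cO(M\times N)$ \cite[Chapter~II]{Gr55}. Hence, for a
complex Lie group $G$, the formulas
\begin{equation}\label{e:hopf}
(\Delta f)(g,h)=f(gh),\qquad \varepsilon(f)=f(e),\qquad (Sf)(g)=f(g^{-1})
\end{equation}
make $\cO(G)$ a Hopf $\ptn$-algebra, and a holomorphic homomorphism $\pi$
gives a morphism $f\mapsto f\circ\pi$ in the opposite direction. If $G$ is
Stein as a manifold, it is called a \emph{Stein group}.

\begin{thm}[Aristov]\label{t:comm}
The functor $G\mapsto\cO(G)$ is an anti-equivalence from the category of Stein
groups to the category of commutative HFG Hopf algebras.
\end{thm}

The proof rests on a lemma and a proposition. The lemma says that in a Hopf
algebra every tangent vector extends to a vector field.

\begin{lm}\label{l:lift}
Let $H$ be a Hopf $\ptn$-algebra.

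\emph{(A)}~The continuous characters of $H$ form a group under the convolution
$\mu*\nu:=(\mu\otimes\nu)\Delta$, with identity $\varepsilon$ and inverse
$x^{-1}=xS$.

\emph{(B)}~If $\xi$ is a continuous point derivation at a continuous character
$x$, then $\xi=xD$ for some continuous derivation $D\colon H\to H$.
\end{lm}

\begin{proof}
(A)~If $x$ and $y$ are continuous characters, so are $x*y$ and $xS$, because
$\Delta$ is a homomorphism and $S$ is an antihomomorphism. Coassociativity and
the counit and antipode axioms give the group axioms.

(B)~For a continuous functional $\mu$ put
$R_\mu:=(1\otimes\mu)\Delta\colon H\to H$. Then $\nu R_\mu=\nu*\mu$,
$R_\nu R_\mu=R_{\nu*\mu}$ and $R_\varepsilon=1$. Since $\Delta$ is
multiplicative, $R_{x^{-1}}$ is a homomorphism and
$$
R_\xi(ab)=R_\xi(a)R_x(b)+R_x(a)R_\xi(b).
$$
Applying $R_{x^{-1}}$ to this identity, we see that $D:=R_{x^{-1}}R_\xi$ is a
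derivation. Finally, $xD=x*x^{-1}*\xi=\xi$.
\end{proof}

\begin{pr}\label{p:smooth}
Let $H=\cO(\CC^n)/I$, where $I$ is a closed ideal, and put $Z:=Z(I)$. If $H$
has the property in Part~\emph{(B)} of Lemma~\ref{l:lift}, then $Z$ is a
closed submanifold of $\CC^n$ and restriction to $Z$ is a topological
isomorphism $H\to\cO(Z)$.
\end{pr}

\begin{proof}
There are three steps. We show that (1)~tangent vectors extend to vector
fields preserving $I$; (2)~$Z$ is locally defined by elements of $I$ with
independent differentials; (3)~$H\cong\cO(Z)$. In the first two steps we fix
$x\in Z$ and put
$$
T:=\{v\in\CC^n: d_xf(v)=0\text{ for all }f\in I\}.
$$

(1)~Let $q\colon\cO(\CC^n)\to H$ be the quotient map and let $v\in T$. Then
$\xi(qf):=d_xf(v)$ is a well-defined continuous point derivation at $x$, so
$\xi=xD$ for a continuous derivation $D$ of $H$. Choose entire functions $a_j$
with $qa_j=Dqz_j$ and put $X:=\sum_j a_j\,\partial/\partial z_j$. The equality
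$qX=Dq$ holds on the coordinates, hence on polynomials by the Leibniz rule,
and hence everywhere by continuity. Also $a_j(x)=\xi(qz_j)=v_j$. Thus
\begin{equation}\label{e:field}
XI\subset I\qquad\text{and}\qquad X(x)=v.
\end{equation}

(2)~Take $f_1,\dots,f_r\in I$ whose differentials at $x$ form a basis of
$\{d_xf:f\in I\}$. In a small neighbourhood $U$ of $x$ the equations
$f_1=\dots=f_r=0$ define a manifold $M$ that contains $Z\cap U$ and has
tangent space $T$ at $x$.

The local holomorphic flow $\phi_t$ of a vector field $X$ with $XI\subset I$
preserves $Z$. Indeed, for $y\in Z$ and $f\in I$, the $k$th derivative of
$t\mapsto f(\phi_t(y))$ at $0$ is $(X^kf)(y)=0$ for every $k\ge0$. Now take a
basis $v_1,\dots,v_m$ of $T$, vector fields for these vectors as in
\eqref{e:field}, and their flows $\phi^1,\dots,\phi^m$. The holomorphic map
$$
(t_1,\dots,t_m)\mapsto\phi^1_{t_1}\circ\dots\circ\phi^m_{t_m}(x)
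$$
sends a neighbourhood of $0$ into $Z\cap U\subset M$, and its partial
derivatives at $0$ are $v_1,\dots,v_m$. By the inverse function theorem, its
image contains a neighbourhood of $x$ in $M$. So $Z=M$ near $x$. In
particular, $Z$ is a closed submanifold.

(3)~The map $H\to\cO(Z)$ is onto by Theorem~\ref{t:stein}(A). In view of the
open mapping theorem, it remains to show that an entire function $f$ vanishing
on $Z$ belongs to $I$.

Near each point of $\CC^n$, the function $f$ is a finite combination of
elements of $I$ with holomorphic coefficients. At a point of $Z$, complete
$f_1,\dots,f_r$ to local coordinates and expand $f$ in a power series. At any
other point, some element of $I$ does not vanish. If $B$ is an open ball, then
by compactness finitely many $h_1,\dots,h_k\in I$ suffice at all points of
$B$. So $f=\sum_j g_jh_j$ on $B$ with $g_j\in\cO(B)$, by
Theorem~\ref{t:stein}(B). Replacing each $g_j$ by its Taylor polynomials, we
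approximate $f$ by elements of $I$ uniformly on compact subsets of $B$. Since
$B$ is arbitrary and $I$ is closed, $f\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:comm}]
A Stein group $G$ embeds as a closed submanifold in some $\CC^n$, and then
$\cO(\CC^n)\to\cO(G)$ is onto; see Theorem~\ref{t:stein}(C) and~(A). So
$\cO(G)$ is HFG.

Conversely, let $H=\cO(\CC^n)/I$ be a commutative HFG Hopf algebra and put
$G:=Z(I)$. By Lemma~\ref{l:lift} and Proposition~\ref{p:smooth}, $G$ is a
group and a closed submanifold of $\CC^n$, hence a Stein manifold, and
$H=\cO(G)$. The definition of the group operations says precisely that
\eqref{e:hopf} holds. In particular, the coordinates of $gh$ and $g^{-1}$ are
the holomorphic functions $(\Delta z_j)(g,h)$ and $(Sz_j)(g)$. Thus $G$ is a
Stein group and $H$ is its Hopf algebra.

It remains to show that the functor is fully faithful. Let $G_1$ and $G_2$ be
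Stein groups, with $G_2$ a closed submanifold of $\CC^n$, and let
$\varphi\colon\cO(G_2)\to\cO(G_1)$ be a morphism. Consider the holomorphic map
$\pi:=(\varphi(z_1),\dots,\varphi(z_n))\colon G_1\to\CC^n$. By density of
polynomials, $\varphi(f|_{G_2})=f\circ\pi$ for every entire $f$. If
$y\notin G_2$, then Theorem~\ref{t:stein}(A), applied to $G_2\cup\{y\}$, gives
an entire $f$ with $f|_{G_2}=0$ and $f(y)=1$; so $y\notin\pi(G_1)$. Therefore
$\pi$ maps $G_1$ to $G_2$, and $\varphi(f)=f\circ\pi$ for all $f\in\cO(G_2)$.
Compatibility of $\varphi$ with $\Delta$ now reads
$f(\pi(gh))=f(\pi(g)\pi(h))$. Since $\cO(G_2)$ separates points, $\pi$ is a
homomorphism and is the only map that induces $\varphi$.
\end{proof}

\begin{rem}
It matters that $T$ is defined by the ideal $I$ and not by the set $Z$. For
$I=(z^2)\subset\cO(\CC)$ the set $Z=\{0\}$ is a manifold, but $T=\CC$, while
every vector field preserving $I$ vanishes at $0$. This is how
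\eqref{e:field} excludes nilpotents.
\end{rem}

\section{Cocommutative HFG Hopf algebras}\label{s:cocomm}

For a complex Lie group $G$, let $\cA(G)$ be the strong dual of $\cO(G)$ with
the convolution product, and let $\iota\colon\cA(G)\to\widehat{\cA}(G)$ be its
Arens--Michael envelope.

\begin{thm}[Aristov]\label{t:cocomm}
For a complex Lie group $G$ countable at infinity, each of the following
properties implies the other two:

\emph{(i)}~the algebra $\widehat{\cA}(G)$ is HFG;

\emph{(ii)}~the algebra $\widehat{\cA}(G)$ is Fr\'echet;

\emph{(iii)}~the group $G$ is compactly generated.
\end{thm}

We need one lemma. Put $u_g:=\iota(\delta_g)$, where $\delta_g$ is the
evaluation at $g\in G$; then $u_gu_h=u_{gh}$. We call a map $\rho$ from $G$ to
a locally convex space \emph{holomorphic} if $\lambda\circ\rho\in\cO(G)$ for
every continuous linear functional $\lambda$.

\begin{lm}\label{l:univ}
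\emph{(A)}~The elements $u_g$ span a dense subspace of $\widehat{\cA}(G)$.

\emph{(B)}~For each $X$ in the Lie algebra of $G$ there is
$a_X\in\widehat{\cA}(G)$ such that $u_{\exp tX}=e^{ta_X}$ for all $t\in\CC$.

\emph{(C)}~Let $\rho$ be a holomorphic homomorphism from $G$ to the group of
invertible elements of an Arens--Michael algebra $B$. Then there is a
continuous homomorphism $\widehat\rho\colon\widehat{\cA}(G)\to B$ with
$\widehat\rho(u_g)=\rho(g)$ for all $g$.
\end{lm}

\begin{proof}
(A)~The Montel space $\cO(G)$ is reflexive, so it is the dual of $\cA(G)$. By
the Hahn--Banach theorem, the span of the $\delta_g$ is dense in $\cA(G)$.
Also, $\iota$ has dense range.

(B)~Regard $X$ as the functional $f\mapsto(d/dt)f(\exp tX)|_{t=0}$. Its $k$th
convolution power is $f\mapsto(d/dt)^kf(\exp tX)|_{t=0}$. By Taylor's formula,
$\sum_kt^kX^k/k!$ converges weakly to $\delta_{\exp tX}$. So we can put
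$a_X:=\iota(X)$.

(C)~Let $p$ be a continuous seminorm on $B$. On each compact set $\rho$ is
weakly bounded, hence bounded. So
$K:=\{\lambda\circ\rho:\lambda\in B',\ |\lambda|\le p\}$ is bounded in
$\cO(G)$. For a finite sum $\mu=\sum c_g\delta_g$ we have
$$
p\Bigl(\sum c_g\rho(g)\Bigr)=\sup_{f\in K}|\mu(f)|,
$$
and the right-hand side is a continuous seminorm on $\cA(G)$. Hence
$\delta_g\mapsto\rho(g)$ defines a continuous homomorphism on the span of the
$\delta_g$. It extends to $\cA(G)$ by density and then factors through
$\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cocomm}]
The implication $\mathrm{(i)}\Longrightarrow\mathrm{(ii)}$ is trivial. Below,
$G_0$ denotes the identity component of $G$.

$\mathrm{(iii)}\Longrightarrow\mathrm{(i)}$. Fix a basis $X_1,\dots,X_m$ of
the Lie algebra. The discrete group $G/G_0$ is finitely generated. So there is
a finite set $\Sigma\subset G$ such that every element of $G$ is a product of
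elements of $\Sigma$ and elements of the form $\exp tX_i$. Let
$\psi\colon\cF_n\to\widehat{\cA}(G)$ be the continuous homomorphism that sends
the generators to $a_{X_1},\dots,a_{X_m}$ and $u_s$ ($s\in\Sigma$). Put
$B:=\cF_n/\Ker\psi$. Then $B$ is HFG and $\psi$ induces a continuous injection
$j\colon B\to\widehat{\cA}(G)$.

Let $b_i\in B$ be the class of $\zeta_i$ for $i\le m$. Since
$j(e^{tb_i})=u_{\exp tX_i}$, the subalgebra $j(B)$ contains every $u_g$. So
$\rho(g):=j^{-1}(u_g)$ is a homomorphism from $G$ to the group of invertible
elements of $B$. It is holomorphic near $e$, because $t_1,\dots,t_m$ in the
formula
$$
\rho(\exp t_1X_1\cdots\exp t_mX_m)=e^{t_1b_1}\cdots e^{t_mb_m}
$$
are local coordinates there. By translation, it is holomorphic everywhere.
Take $\widehat\rho$ as in Lemma~\ref{l:univ}(C). The map $j\widehat\rho$ fixes
each $u_g$ and hence is the identity. Since $j$ is injective, it is a
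topological isomorphism with inverse $\widehat\rho$.

$\mathrm{(ii)}\Longrightarrow\mathrm{(iii)}$. Let $p_1\le p_2\le\cdots$ be
seminorms defining the topology of $\widehat{\cA}(G)$, and suppose that $G$ is
not compactly generated. Exhaust $G$ by relatively compact open sets and take
the subgroups they generate. After passing to a subsequence, we get open
subgroups $U_1\subsetneq U_2\subsetneq\cdots$ with union $G$. Choose
$g_k\in U_{k+1}\setminus U_k$ and numbers $1\le c_1\le c_2\le\cdots$ with
$c_k>k\,p_k(u_{g_k})$.

Put $\omega:=1$ on $U_1$ and $\omega:=c_k$ on $U_{k+1}\setminus U_k$. Then
$\omega$ is constant on cosets of $G_0$ and
$$
\omega(gh)\le\max\{\omega(g),\omega(h)\}\le\omega(g)\,\omega(h).
$$
So the weighted convolution algebra $\ell^1(G/G_0,\omega)$ is a Banach
algebra. Apply Lemma~\ref{l:univ}(C) to the locally constant homomorphism
$\rho(g):=\delta_{gG_0}$ into this algebra. By continuity,
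$\|\widehat\rho(\cdot)\|\le k\,p_k(\cdot)$ for large $k$. Evaluating at
$u_{g_k}$ gives $c_k\le k\,p_k(u_{g_k})$, a contradiction.
\end{proof}

\appendix
\section{Classical facts on Stein manifolds}\label{ap:stein}

The following results are used in Section~\ref{s:comm}.

\begin{thm}\label{t:stein}
\emph{(A)}~Every holomorphic function on a closed complex submanifold of
$\CC^n$, whose components may have different dimensions, extends to an entire
function.

\emph{(B)}~Let $f,h_1,\dots,h_k$ be holomorphic on an open ball
$B\subset\CC^n$. If the equation $f=\sum_jg_jh_j$ has a holomorphic solution
$(g_j)$ near each point of $B$, then it has one on $B$.

\emph{(C)}~Every Stein manifold of pure dimension is biholomorphic to a closed
submanifold of some $\CC^n$.
\end{thm}

Parts~(A) and~(B) are the extension and division theorems of Oka--Cartan
theory; see \cite[Chapter~VIII, Section~A]{GR65} or \cite[Chapter~VII]{Ho90}.
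Part~(C) is the Remmert--Bishop--Narasimhan embedding theorem; see
\cite[Section~5.3]{Ho90}.

\begin{thebibliography}{99}

\bibitem{Ak08}
S.\,S.~Akbarov, \emph{Holomorphic functions of exponential type and duality
for Stein groups with algebraic connected component of identity},
J. Math. Sci. \textbf{162} (2009), 459--586; arXiv:0806.3205.

\bibitem{Ar24}
O.\,Yu.~Aristov, \emph{Holomorphically finitely generated Hopf algebras and
quantum Lie groups}, Moscow Math. J. \textbf{24} (2024); arXiv:2006.12175.

\bibitem{Ca50}
H.~Cartan, \emph{Id\'eaux et modules de fonctions analytiques de variables
complexes}, Bull. Soc. Math. France \textbf{78} (1950), 29--64.

\bibitem{Fi76}
G.~Fischer, \emph{Complex analytic geometry}, Lecture Notes in Math. 538,
Springer, 1976.

\bibitem{Fo67}
O.~Forster, \emph{Zur Theorie der Steinschen Algebren und Moduln},
Math. Z. \textbf{97} (1967), 376--405.

\bibitem{Gr55}
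A.~Grothendieck, \emph{Produits tensoriels topologiques et espaces
nucl\'eaires}, Mem. Amer. Math. Soc. \textbf{16} (1955).

\bibitem{GR65}
R.\,C.~Gunning, H.~Rossi, \emph{Analytic functions of several complex
variables}, Prentice-Hall, 1965.

\bibitem{Ho90}
L.~H\"ormander, \emph{An introduction to complex analysis in several
variables}, 3rd ed., North-Holland, 1990.

\bibitem{Li70}
G.\,L.~Litvinov, \emph{Group algebras of analytic functionals and their
representations}, Dokl. Akad. Nauk SSSR \textbf{190} (1970) (Russian).

\bibitem{Mu66}
D.~Mumford, \emph{Lectures on curves on an algebraic surface},
Ann. of Math. Studies 59, Princeton Univ. Press, 1966.

\bibitem{Oo66}
F.~Oort, \emph{Algebraic group schemes in characteristic zero are reduced},
Invent. Math. \textbf{2} (1966), 79--80.

\bibitem{Pi15}
A.\,Yu.~Pirkovskii, \emph{Holomorphically finitely generated algebras},
J. Noncommut. Geom. \textbf{9} (2015), 215--264; arXiv:1304.1991.

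\bibitem{Ro63}
H.~Rossi, \emph{Vector fields on analytic spaces}, Ann. of Math. (2)
\textbf{78} (1963), 455--467.

\bibitem{Va12}
R.~Vargas Le-Bert, \emph{On complex manifolds and observable schemes},
arXiv:1203.5806.

\end{thebibliography}

\end{document}
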